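# Contractions of Lie–Poisson brackets without the index hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yakimova's theorem on one-parameter contractions of Lie–Poisson brackets assumes that the contraction preserves the index. We remove this assumption and compute the resulting correction term for a class of contractions of reductive Lie algebras containing all Inönü–Wigner contractions and all periodic contractions. In particular, we prove the conjecture of Panyushev and Yakimova that every periodic contraction of a reductive Lie algebra $\mathfrak g$ has index $\operatorname{rk}\mathfrak g$. We also replace the codimension-two hypothesis of the theorem by a necessary and sufficient condition. The main tool is that the Kirillov form commutes with specialisation. No classification is used.

## 1. Introduction

### 1.1. Setting

Let $K$ be an algebraically closed field of characteristic zero. Let $\pi$ be a Poisson tensor on $A=K[x_1,\dots,x_n]$ of generic rank $2r$ and index $\ell=n-2r$. Central elements $F_1,\dots,F_\ell$ satisfy the *Kostant equality* if, up to a nonzero scalar,
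$$
\frac{dF_1\wedge\dots\wedge dF_\ell}{\mathrm{vol}}=\Lambda^r\pi,\qquad \mathrm{vol}=dx_1\wedge\dots\wedge dx_n .
$$
This holds when $A=S(\mathfrak g)$ with $\mathfrak g$ reductive and the $F_i$ are homogeneous generators of $S(\mathfrak g)^{\mathfrak g}$; see [K] and [Y14, §2].

A *contraction* is given by a family $\varphi_t\in GL_n(K[t,t^{-1}])$ of linear substitutions, with $\det\varphi_t=t^D$, such that
$$
\{a,b\}_t=\varphi_t^{-1}\{\varphi_ta,\varphi_tb\}
$$
is polynomial in $t$. Write $\pi_t$ for its tensor and put $\tilde\pi=\pi_0$. When $A=S(\mathfrak g)$, write $\tilde{\mathfrak g}$ for the limit Lie algebra. For $0\ne F\in A$, define $\deg_tF$ and $F^\bullet\neq0$ by
$$
\varphi_t^{-1}F\in t^{-\deg_tF}\bigl(F^\bullet+tA[t]\bigr).
$$
If $F$ is central for $\pi$, then $F^\bullet$ is central for $\tilde\pi$.

### 1.2. Previous results

**Theorem** (Yakimova [Y14, Theorem 3.8]). *Suppose that $F_1,\dots,F_\ell$ satisfy the Kostant equality and that $\operatorname{ind}\tilde\pi=\ell$. Then $\sum\deg_tF_i\ge D$, with equality if and only if the $F_i^\bullet$ are algebraically independent. In that case they satisfy the Kostant equality for $\tilde\pi$. If moreover they are homogeneous and the singular set of $\tilde\pi$ has codimension at least two, they generate the Poisson centre of $\tilde\pi$.*

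This remains the standard criterion; see [PY23, Theorem 2.2] and [PY26, Theorem 2.3]. Those papers quote the degree statement without the index hypothesis. The proof in [Y14] uses that hypothesis, and the statement can fail without it (Example 5.2). The following is known about the hypotheses.

* **Inönü–Wigner contractions.** For an algebraic subalgebra $\mathfrak f\subset\mathfrak g$, the index of $\mathfrak f\ltimes(\mathfrak g/\mathfrak f)^{\rm ab}$ is $\operatorname{rk}\mathfrak g$ plus twice the complexity of the corresponding homogeneous space [PY21a, T]. So the theorem applies only to spherical $\mathfrak f$.

* **Periodic contractions.** A $\mathbb Z_m$-grading $\mathfrak g=\bigoplus_{i=0}^{m-1}\mathfrak g_i$ defines a contraction $\mathfrak g_{(0)}$ by $\varphi_t|_{\mathfrak g_i}=t^i$. Panyushev and Yakimova conjectured that $\operatorname{ind}\mathfrak g_{(0)}=\operatorname{rk}\mathfrak g$ always [PY23, Conjecture 3.1]. This was proved for $m=2$ in [P07], and when $\mathfrak g_1$ contains a regular element in [P09]. The paper [PY23] settles $m=3$, stable gradings with $m=4,5$, gradings that give parabolic contractions, inner gradings of $\mathfrak{sl}_N$, odd-order gradings of $\mathfrak{sp}_{2N}$, and all gradings of $\mathfrak{so}_N$ and $G_2$. To my knowledge the general case has remained open.

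* **Generation.** Without the codimension-two property, the $F_i^\bullet$ sometimes generate the centre and sometimes do not [PY12], [PY26, Remark 2.4].

### 1.3. New results

Let $\mathfrak g=\bigoplus_{i=0}^{m-1}\mathfrak g_i$ be a $\mathbb Z_m$-graded reductive Lie algebra of rank $\ell$, where $m\ge1$. Let $\mathfrak f\subset\mathfrak g_0$ be **any** subalgebra, and choose a vector space decomposition $\mathfrak g_0=\mathfrak f\oplus V$. Put
$$
\varphi_t|_{\mathfrak f}=1,\qquad \varphi_t|_{\mathfrak g_i}=t^i\quad(0<i<m),\qquad \varphi_t|_V=t^m. \tag{1}
$$
This is a contraction (see §3.3), with $D=m\dim V+\sum_{i=1}^{m-1} i\dim\mathfrak g_i$. For $m=1$ it is the general Inönü–Wigner contraction. For $\mathfrak f=\mathfrak g_0$ it is the periodic contraction.

Let $\mathfrak f^\perp\subset\mathfrak g_0^*$ be the annihilator of $\mathfrak f$. Using the coadjoint action, define $c$ by
$$
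2c=\dim(\mathfrak g_0\cdot\eta)-2\dim(\mathfrak f\cdot\eta)\qquad\text{for generic }\eta\in\mathfrak f^\perp . \tag{2}
$$
This number depends only on the pair $(\mathfrak g_0,\mathfrak f)$.

**Theorem A.** *Let $\tilde{\mathfrak g}$ be the contraction (1), and let $F_1,\dots,F_\ell$ be homogeneous generators of $S(\mathfrak g)^{\mathfrak g}$.*

1. *We have $\operatorname{ind}\tilde{\mathfrak g}=\operatorname{rk}\mathfrak g+2c$.*
2. *We have $\sum\deg_tF_i\ge D-mc$, with equality if and only if the $F_i^\bullet$ are algebraically independent.*
3. *Suppose that $c=0$ and that equality holds. Let $p$ be the greatest common divisor of the coefficients of $\Lambda^r\tilde\pi$. Then the $F_i^\bullet$ generate $S(\tilde{\mathfrak g})^{\tilde{\mathfrak g}}$ if and only if every $\tilde{\mathfrak g}$-invariant element of $p^{-1}S(\tilde{\mathfrak g})$ is a polynomial.*

If $\mathfrak f$ is algebraic, then $c$ is the complexity of the homogeneous space attached to $(\mathfrak g_0,\mathfrak f)$. This follows by comparing the case $m=1$ of part 1 with [PY21a, T], and is not used below. The case $\mathfrak f=0$ of part 1 recovers [PY21b, Theorem 3.2].

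For $\mathfrak f=\mathfrak g_0$ we have $\mathfrak f^\perp=0$, so $c=0$. This proves the Panyushev–Yakimova conjecture.

**Corollary.** *Every periodic contraction of a reductive Lie algebra $\mathfrak g$ has index $\operatorname{rk}\mathfrak g$.*

Theorem A comes from computing a finer invariant. Let $E$ be an algebraic closure of $K(x_1,\dots,x_n)$. For any contraction, $(\{x_i,x_j\}_t)$ is a skew-symmetric matrix of rank $2r$ over $E[[t]]$. It is congruent to the direct sum of a zero block and blocks
$$
\begin{pmatrix}0&t^{a_j}\\-t^{a_j}&0\end{pmatrix},\qquad a_j\ge0,\quad 1\le j\le r .
$$
To see this, choose an entry of least order, split off the corresponding plane, and use induction. The $a_j$ are determined by the Smith normal form. We call them the *exponents* of the contraction. They satisfy
$$
\operatorname{ind}\tilde\pi=\ell+2\,\#\{j:a_j>0\},\qquad
\delta:=\operatorname{ord}_{t=0}\Lambda^r\pi_t=\sum_ja_j. \tag{3}
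$$

**Theorem B.** *Consider any contraction of a reductive Lie algebra. If $t^w\varphi_t^{-1}$ is polynomial in $t$, then all exponents are at most $w$. For the contraction (1), exactly $c$ exponents equal $m$ and the others are zero.*

The last result is more elementary. It holds for arbitrary Poisson algebras and contains Yakimova's theorem, whose index hypothesis says $\delta=0$ and whose codimension hypothesis says $p=1$.

**Theorem C.** *Consider any contraction of $(A,\pi)$, and let $F_1,\dots,F_\ell$ satisfy the Kostant equality.*

1. *We have $\sum\deg_tF_i\ge D-\delta$, with equality if and only if the $F_i^\bullet$ are algebraically independent. In that case, up to a nonzero scalar,*
$$
\frac{dF_1^\bullet\wedge\dots\wedge dF_\ell^\bullet}{\mathrm{vol}}=\bigl(t^{-\delta}\Lambda^r\pi_t\bigr)\big|_{t=0}.
$$
2. *Suppose that $\delta=0$, that equality holds, and that the $F_i^\bullet$ are homogeneous. Let $p$ be the greatest common divisor of the coefficients of $\Lambda^r\tilde\pi$. Then the $F_i^\bullet$ generate the Poisson centre of $(A,\tilde\pi)$ if and only if every $\tilde\pi$-central rational function in $p^{-1}A$ lies in $A$.*

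Theorem A follows from Theorems B and C and formula (3), since Theorem B gives $\delta=mc$. We make no claim that generators attaining equality always exist. They already fail to exist for four symmetric pairs [P07].

### 1.4. Origin of the method

Lemma 2.2 is a differential-algebraic form of the classical fact that an adjoint orbit meets a Borel subalgebra in an isotropic subvariety [CG, §3.3]. Formula (5) expresses the relative symplectic form of the Grothendieck–Springer resolution. The role of isotropy in the complete integrability of parahoric Hitchin systems [BKV] suggested applying these facts to periodic contractions. The sufficiency argument in Theorem C(2) adapts the proof of [PPY, Theorem 1.1], a result going back to Skryabin. For related generation criteria involving $p$, see [JS].

## 2. The Kirillov form commutes with specialisation

### 2.1. Isospectral derivations

In this subsection $\Omega$ is any algebraically closed field of characteristic zero. Derivations of $\Omega$ act on matrices entrywise. The common kernel of any set of derivations is an algebraically closed subfield of $\Omega$.

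Call a derivation *isospectral* for $X\in\mathfrak{gl}_N(\Omega)$ if it kills the coefficients of the characteristic polynomial of $X$.

**Lemma 2.1.** *A derivation $\partial$ is isospectral for $X$ if and only if $\partial X=[Y,X]$ for some $Y\in\mathfrak{gl}_N(\Omega)$.*

*Proof.* If $\partial X=[Y,X]$, then $\partial\operatorname{tr}X^k=k\operatorname{tr}(X^{k-1}[Y,X])=0$ for all $k\geq 1$. Hence $\partial$ is isospectral by Newton's identities.

Conversely, if $\partial$ is isospectral, it kills the eigenvalues of $X$. Write $X=gJg^{-1}$ with $J$ in Jordan form. Then $\partial J=0$, and $Y=(\partial g)g^{-1}$ works. ∎

For isospectral $\partial_1,\partial_2$, choose $Y_i$ with $\partial_iX=[Y_i,X]$ and put
$$
\omega_X(\partial_1,\partial_2)=\operatorname{tr}(X[Y_1,Y_2])=\operatorname{tr}(Y_1\,\partial_2X)=-\operatorname{tr}(Y_2\,\partial_1X). \tag{4}
$$
The last two expressions show that this does not depend on the choice of $Y_2$ or of $Y_1$.

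**Lemma 2.2.** *If $T$ is upper triangular and $\partial_1,\partial_2$ are isospectral for $T$, then $\omega_T(\partial_1,\partial_2)=0$.*

*Proof.* Let $C=\ker\partial_1\cap\ker\partial_2$. The eigenvalues $T_{jj}$ lie in $C$. Write $T=gJg^{-1}$ with $J$ upper triangular over $C$. For $\partial\in\operatorname{Der}_C\Omega$ put
$$
Y_\partial=(\partial g)g^{-1},\qquad \lambda(\partial)=\operatorname{tr}(TY_\partial).
$$
Then $\partial T=[Y_\partial,T]$. We compute in two ways the quantity
$$
d\lambda(\partial_1,\partial_2):=\partial_1\lambda(\partial_2)-\partial_2\lambda(\partial_1)-\lambda([\partial_1,\partial_2]).
$$

Write $Y_i=Y_{\partial_i}$. Direct differentiation gives $\partial_1Y_2-\partial_2Y_1-Y_{[\partial_1,\partial_2]}=[Y_1,Y_2]$. Therefore, by (4),
$$
d\lambda(\partial_1,\partial_2)=\operatorname{tr}(Y_2\,\partial_1T)-\operatorname{tr}(Y_1\,\partial_2T)+\operatorname{tr}(T[Y_1,Y_2])=-\omega_T(\partial_1,\partial_2).
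$$

Now take a Bruhat decomposition $g=b\sigma b'$, with $b,b'$ invertible upper triangular matrices and $\sigma$ a permutation matrix. Then
$$
Y_\partial=(\partial b)b^{-1}+g\,(b'^{-1}\partial b')\,g^{-1}.
$$
Since $T,J,b,b'$ are all upper triangular,
$$
\lambda(\partial)=\operatorname{tr}\bigl(T(\partial b)b^{-1}\bigr)+\operatorname{tr}\bigl(Jb'^{-1}\partial b'\bigr)
=\sum_jT_{jj}\frac{\partial b_{jj}}{b_{jj}}+\sum_jJ_{jj}\frac{\partial b'_{jj}}{b'_{jj}}.
$$
This is a $C$-linear combination of forms $\partial\mapsto\partial a/a$, each of which is closed. Hence $d\lambda(\partial_1,\partial_2)=0$. ∎

**Lemma 2.3.** *Let $\partial_1,\partial_2$ be isospectral for $X$. Suppose that $T=h^{-1}Xh$ is upper triangular, and put $S_i=h^{-1}\partial_ih$. Then*
$$
\omega_X(\partial_1,\partial_2)=\operatorname{tr}\bigl(T[S_1,S_2]+S_1\,\partial_2T-S_2\,\partial_1T\bigr). \tag{5}
$$

*Proof.* Let $\partial_iX=[Y_i,X]$ and put $W_i=h^{-1}Y_ih-S_i$. Differentiating $T=h^{-1}Xh$ gives $\partial_iT=[W_i,T]$. We have
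$$
\omega_X(\partial_1,\partial_2)=\operatorname{tr}\bigl(T[S_1+W_1,S_2+W_2]\bigr).
$$
The mixed terms are $\operatorname{tr}(T[S_1,W_2])=\operatorname{tr}(S_1\partial_2T)$ and $\operatorname{tr}(T[W_1,S_2])=-\operatorname{tr}(S_2\partial_1T)$. The term $\operatorname{tr}(T[W_1,W_2])$ vanishes by Lemma 2.2. ∎

### 2.2. Specialisation

From now on $\Omega=\bigcup_dE((t^{1/d}))$ is the field of Puiseux series over $E$. It is algebraically closed. Let $R\subset\Omega$ be the ring of series of nonnegative order and $\mathfrak m$ its maximal ideal. A bar denotes reduction from $R$ to $R/\mathfrak m=E$.

Call a $K$-linear derivation $\partial$ of $\Omega$ *admissible* if it preserves $R$ and $\mathfrak m$. It then induces a derivation $\bar\partial$ of $E$.

**Proposition 2.4.** *Let $X\in\mathfrak{gl}_N(R)$, and let $\partial_1,\partial_2$ be admissible and isospectral for $X$. Then $\bar\partial_1,\bar\partial_2$ are isospectral for $\bar X$, and*
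$$
\omega_X(\partial_1,\partial_2)\in R,\qquad
\overline{\omega_X(\partial_1,\partial_2)}=\omega_{\bar X}(\bar\partial_1,\bar\partial_2).
$$

*Proof.* The first assertion follows by reducing the characteristic polynomial.

There is $h\in GL_N(R)$ such that $T=h^{-1}Xh$ is upper triangular. Indeed, take an eigenvector of $X$ in $\Omega^N$ and divide it by a coordinate of least order. The result belongs to a basis of $R^N$, and we continue by induction on $N$.

For this $h$, every matrix on the right of (5) has entries in $R$. So $\omega_X(\partial_1,\partial_2)\in R$. The reduction of the right side of (5) is the same expression formed from $\bar T,\bar h,\bar\partial_1,\bar\partial_2$. By Lemma 2.3 applied over $E$, it equals $\omega_{\bar X}(\bar\partial_1,\bar\partial_2)$. ∎

The matrices $Y_i$ may have poles, and $\bar X$ may have a larger centraliser than $X$. This is why the proposition has content.

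We now pass to a reductive Lie algebra $\mathfrak g$. Tensor products are over $K$, and the coadjoint action is $(y\cdot\xi)(v)=\xi([v,y])$.

**Corollary 2.5.** *Let $\xi\in\mathfrak g^*\otimes R$ and $y_1,y_2\in\mathfrak g\otimes\Omega$. Suppose that $y_i\cdot\xi=\partial_i\xi$ for admissible derivations $\partial_i$. Then there are $z_i\in\mathfrak g\otimes E$ with $\overline{y_i\cdot\xi}=z_i\cdot\bar\xi$. For any such $z_i$,*
$$
\xi([y_1,y_2])\in R,\qquad \overline{\xi([y_1,y_2])}=\bar\xi([z_1,z_2]).
$$

*Proof.* Embed $\mathfrak g$ in some $\mathfrak{gl}_N(K)$ so that the trace form is nondegenerate on $\mathfrak g$. For instance, take the direct sum of the adjoint representation of $[\mathfrak g,\mathfrak g]$ and an isomorphism of the centre onto a full algebra of diagonal matrices.

Write $\xi=\operatorname{tr}(X\,\cdot\,)$ with $X\in\mathfrak g\otimes R$. Then $\partial_iX=[y_i,X]$. By Proposition 2.4 and Lemma 2.1, $\bar\partial_i\bar X=[Z_i,\bar X]$ for some $Z_i\in\mathfrak{gl}_N(E)$. The orthogonal decomposition $\mathfrak{gl}_N=\mathfrak g\oplus\mathfrak g^\perp$ is $\mathfrak g$-stable, so we may replace $Z_i$ by its component $z_i\in\mathfrak g\otimes E$. The remaining assertions follow from Proposition 2.4 and (4). ∎

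## 3. Proof of Theorem B

### 3.1. Derivations of the generic point

Put $O=E[[t]]$ and $L=E((t))$. Let $e_1,\dots,e_n$ be a basis of $\mathfrak g$, and let $x_i$ denote $e_i$ regarded as an element of $S(\mathfrak g)\subset E$. Define the generic point $x\in\mathfrak g^*\otimes E$ by $x(e_i)=x_i$.

Each $\partial/\partial x_i$ extends uniquely to $E$, and then coefficientwise to $\Omega$. For $\mu\in\mathfrak g^*\otimes O$ put
$$
\partial_\mu=\sum_i\mu(e_i)\frac{\partial}{\partial x_i}.
$$
This derivation is admissible, and it satisfies $\partial_\mu t=0$ and $\partial_\mu x=\mu$.

### 3.2. An arbitrary contraction

Consider the form
$$
P(y,y')=x\bigl(\varphi_t^{-1}[\varphi_ty,\varphi_ty']\bigr)
$$
on $\mathfrak g\otimes L$. Its matrix is $(\{x_i,x_j\}_t)$. Thus $\mathfrak g\otimes O$ has a basis $u_1,u_1',\dots,u_r,u_r',s_1,\dots,s_\ell$ in which the only nonzero pairings are $P(u_j,u_j')=-P(u'_j,u_j)=t^{a_j}$. Put
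$$
M=\{y\in\mathfrak g\otimes L: P(\mathfrak g\otimes O,\,y)\subset O\}
=\bigoplus_j\bigl(Ot^{-a_j}u_j\oplus Ot^{-a_j}u_j'\bigr)\oplus\bigoplus_kLs_k .
$$

Assume that $t^w\varphi_t^{-1}$ is polynomial in $t$, and set
$$
\xi=t^w\,x\circ\varphi_t^{-1}\in\mathfrak g^*\otimes O,\qquad \eta=\bar\xi .
$$
By definition,
$$
\xi([\varphi_ty,\varphi_ty'])=t^wP(y,y'). \tag{6}
$$

For $y\in M$, the functional $\mu=P(\,\cdot\,,y)$ lies in $\mathfrak g^*\otimes O$. Evaluating on vectors $\varphi_tv$ and using (6), we obtain
$$
(\varphi_ty)\cdot\xi=t^w\mu\circ\varphi_t^{-1}=\partial_\mu\xi. \tag{7}
$$
Hence $\psi(y)=\overline{(\varphi_ty)\cdot\xi}$ defines an $E$-linear map $\psi:M/tM\to\mathfrak g^*\otimes E$. Let $U$ be its image.

By (7), Corollary 2.5 applies to $\varphi_ty$ and $\varphi_ty'$ for all $y,y'\in M$. It shows that $U\subset(\mathfrak g\otimes E)\cdot\eta$ and that
$$
t^wP(y,y')\in O,\qquad \overline{t^wP(y,y')}=\kappa_\eta(\psi(y),\psi(y')). \tag{8}
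$$
Here $\kappa_\eta(z\cdot\eta,z'\cdot\eta)=\eta([z,z'])$ is the Kirillov form.

Take $y=t^{-a_j}u_j$ and $y'=t^{-a_j}u_j'$. Then (8) gives $t^{w-a_j}\in O$, so
$$
a_j\le w .
$$
This is the first assertion of Theorem B.

The classes of the $t^{-a_j}u_j$ and $t^{-a_j}u_j'$ form a basis of $M/tM$. In this basis, the form $\overline{t^wP}$ has one nonzero $2\times2$ block for each $j$ with $a_j=w$. Since $\psi$ maps onto $U$, (8) also gives
$$
2\,\#\{j:a_j=w\}=\operatorname{rank}(\kappa_\eta|_U). \tag{9}
$$

### 3.3. The contraction (1)

**Step 1: every exponent is $0$ or $m$.** Choose the basis $e_i$ adapted to $\mathfrak f\oplus\mathfrak g_1\oplus\dots\oplus\mathfrak g_{m-1}\oplus V$, and write $\varphi_te_i=t^{w_i}e_i$. If $c_{ij}^k$ are the structure constants of $\mathfrak g$, those of the $t$-bracket are $c_{ij}^kt^{w_i+w_j-w_k}$.

When $c_{ij}^k\ne0$, the integer $w_i+w_j-w_k$ is divisible by $m$ and is at least $-m$. The value $-m$ would require $e_i,e_j\in\mathfrak f$ and $e_k\in V$, which is impossible because $\mathfrak f$ is a subalgebra. So (1) is a contraction, and the matrix of $P$ has entries in $E[[t^m]]$.

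Taking the normal form over $E[[t^m]]$ shows that $m$ divides every $a_j$. By §3.2 with $w=m$, every $a_j$ is $0$ or $m$.

When $V=0$ we may take $w=m-1$ instead, so all exponents vanish. This already proves the Panyushev–Yakimova conjecture.

**Step 2: computation of $U$.** Take $w=m$. For the rest of the proof, all subspaces of $\mathfrak g$ and $\mathfrak g^*$ are extended to $E$. Identify $\mathfrak g^*$ with $\bigoplus\mathfrak g_i^*$.

The reduction of $t^m\varphi_t^{-1}$ is the projection $\mathrm{pr}_V$ onto $V$ along the other summands. Hence $\eta=x\circ\mathrm{pr}_V$ is a generic point of $\mathfrak f^\perp\subset\mathfrak g_0^*$. We claim that
$$
U=(\mathfrak g_0\cdot\eta)\cap\mathfrak f^\perp. \tag{10}
$$

By (7), $\psi(y)=\bar\mu\circ\mathrm{pr}_V\in\mathfrak f^\perp$. We also know that $\psi(y)\in\mathfrak g\cdot\eta$. Since $\mathfrak g_i\cdot\eta\subset\mathfrak g_{-i}^*$, we have $(\mathfrak g\cdot\eta)\cap\mathfrak g_0^*=\mathfrak g_0\cdot\eta$. This proves one inclusion.

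Conversely, let $z\in\mathfrak g_0$ satisfy $z\cdot\eta\in\mathfrak f^\perp$, and put $y=\varphi_t^{-1}z$. By (6),
$$
P(v,y)=t^{-m}\xi([\varphi_tv,z]).
$$
This lies in $O$ in each of the following cases.

* If $v\in V$, then $\varphi_tv=t^mv$.
* If $v\in\mathfrak g_i$ with $0<i<m$, then $\varphi_tv=t^iv$, $[v,z]\in\mathfrak g_i$, and $\xi(\mathfrak g_i)\subset t^{m-i}O$.
* If $v\in\mathfrak f$, then $\eta([v,z])=(z\cdot\eta)(v)=0$, and $\xi\equiv\eta\pmod{t^m}$ on $\mathfrak g_0$.

Therefore $y\in M$, and $\psi(y)=\overline{z\cdot\xi}=z\cdot\eta$. This proves (10).

**Step 3: the rank.** The form $\kappa_\eta$ is nondegenerate on $\mathfrak g_0\cdot\eta$, where it is the Kirillov form of $\mathfrak g_0$. By (10), $U$ is the orthogonal complement of $\mathfrak f\cdot\eta$ in this symplectic space. Since $\eta([\mathfrak f,\mathfrak f])=0$, we have $\mathfrak f\cdot\eta\subset U$. So the radical of $\kappa_\eta|_U$ is $\mathfrak f\cdot\eta$, and
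$$
\operatorname{rank}(\kappa_\eta|_U)=\dim(\mathfrak g_0\cdot\eta)-2\dim(\mathfrak f\cdot\eta)=2c .
$$
By (9), exactly $c$ exponents equal $m$. By Step 1 the others vanish. ∎

## 4. Proof of Theorem C

### 4.1. The degree criterion

As in [Y14], we contract both sides of the Kostant equality, but now we keep track of their orders. Put $d_i=\deg_tF_i$ and $G_i=t^{d_i}\varphi_t^{-1}F_i\in A[t]$, so that $G_i|_{t=0}=F_i^\bullet$. Since $\varphi_t^{-1}(\mathrm{vol})=t^{-D}\mathrm{vol}$, applying $\varphi_t^{-1}$ gives, up to a nonzero scalar,
$$
t^{D-\sum d_i}\,\frac{dG_1\wedge\dots\wedge dG_\ell}{\mathrm{vol}}=\Lambda^r\pi_t .
$$
Here $t$ is treated as a constant in the differentials. Comparing orders at $t=0$ gives
$$
\sum d_i=D-\delta+\operatorname{ord}_{t=0}(dG_1\wedge\dots\wedge dG_\ell).
$$
The last term is nonnegative. It vanishes exactly when $dF_1^\bullet\wedge\dots\wedge dF_\ell^\bullet\ne0$, that is, when the $F_i^\bullet$ are algebraically independent. In that case, divide the first identity by $t^\delta$ and set $t=0$. This proves part 1.

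### 4.2. Generation

Put $H_i=F_i^\bullet$, $B=K[H_1,\dots,H_\ell]$ and $\Theta=dH_1\wedge\dots\wedge dH_\ell$. By part 1, $p$ is the greatest common divisor of the coefficients of $\Theta$.

Let $\mathcal N\subset\operatorname{Frac}A$ be the field of $\tilde\pi$-central rational functions, so that $Z=\mathcal N\cap A$ is the Poisson centre. The field $\mathcal N$ is a common kernel of derivations, so it is algebraically closed in $\operatorname{Frac}A$. Its transcendence degree is at most $\operatorname{ind}\tilde\pi=\ell$. Thus $\mathcal N$ is the algebraic closure of $\operatorname{Frac}B$ in $\operatorname{Frac}A$. Since the $H_i$ are homogeneous, $\mathcal N$ is stable under dilations and $Z$ is graded.

**Sufficiency.** Assume that $\mathcal N\cap p^{-1}A\subset A$. Let $g\in Z$ be homogeneous of degree $d>0$. We prove that $g\in B$ by induction on $d$.

Differentiating the minimal equation of $g$ over $\operatorname{Frac}B$ gives
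$$
dg=\sum_i g_i\,dH_i,\qquad g_i\in\mathcal N .
$$
The form $g_i\Theta=dH_1\wedge\dots\wedge dg\wedge\dots\wedge dH_\ell$, with $dg$ in position $i$, has polynomial coefficients. Hence $g_ip\in A$, and so $g_i\in Z$ by assumption.

The same formula shows that $g_i$ is zero or homogeneous of degree $d-\deg H_i<d$. By induction $g_i\in B$. Euler's identity now gives
$$
g=\frac1d\sum_i(\deg H_i)\,g_iH_i\in B.
$$

**Necessity.** Assume that $Z=B$. For $a\in\mathcal N$ there is a nonzero $b\in B$ such that $ba$ is integral over $B$. Since $A$ is normal, $ba\in A\cap\mathcal N=B$. Thus $\mathcal N=\operatorname{Frac}B$.

Let $a\in\mathcal N\setminus A$. We must show that $pa\notin A$. Write $a=u/v$ with $u,v$ coprime in $B$, and let $h\in B$ be an irreducible factor of $v$.

Some prime factor $q$ of $h$ in $A$ satisfies $qA\cap B=hB$. Otherwise each prime factor of $h$ in $A$ would divide an element of $B\setminus hB$. A product of powers of these elements would be an element $b\in B\setminus hB$ with $b/h\in A\cap\mathcal N=B$, a contradiction.

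Fix such a $q$ and write $h=q^es$ with $q\nmid s$. Since $u\notin hB$, we have $q\nmid u$. Therefore
$$
\operatorname{ord}_qa\le-e .
$$

Renumber the $H_i$ so that $\partial h/\partial H_1\ne0$. Then $hB\cap K[H_2,\dots,H_\ell]=0$, so $H_2,\dots,H_\ell$ are algebraically independent on the hypersurface $q=0$. In characteristic zero, this implies that $q$ does not divide $dq\wedge dH_2\wedge\dots\wedge dH_\ell$. Now
$$
\frac{\partial h}{\partial H_1}\,\Theta=q^{e-1}(es\,dq+q\,ds)\wedge dH_2\wedge\dots\wedge dH_\ell .
$$
The left side is divisible by $p$, and the right side is not divisible by $q^e$. Hence $\operatorname{ord}_qp\le e-1$, and $pa\notin A$. ∎

This completes the proofs of Theorems A, B and C.

## 5. Applications and examples

### Poisson-commutative subalgebras

Let $\vartheta$ be an automorphism of order $m$ of a reductive Lie algebra $\mathfrak g$. The brackets $\{\,,\}_t$ of its periodic contraction span a pencil. Let $\mathcal Z(\mathfrak g,\vartheta)\subset S(\mathfrak g)^{\mathfrak g_0}$ be the Poisson-commutative algebra generated by the centres of the members of this pencil that have minimal index.

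Panyushev and Yakimova proved the following two statements under the assumption $\operatorname{ind}\mathfrak g_{(0)}=\operatorname{rk}\mathfrak g$; see [PY21b] and [PY23, Theorems 2.1 and 2.3]. By Theorem A, that assumption always holds.

**Corollary 5.1.** *For every automorphism $\vartheta$ of finite order,*
$$
\operatorname{tr.deg}\mathcal Z(\mathfrak g,\vartheta)=\tfrac12\bigl(\dim\mathfrak g-\dim\mathfrak g_0+\operatorname{rk}\mathfrak g+\operatorname{rk}\mathfrak g_0\bigr),
$$
*which is the maximum possible for a Poisson-commutative subalgebra of $S(\mathfrak g)^{\mathfrak g_0}$. If the homogeneous generators $F_i$ are $\vartheta$-eigenvectors and the $F_i^\bullet$ are algebraically independent, then all the nonzero $\varphi_t$-homogeneous components of the $F_i$ are algebraically independent.*

### The hypotheses and the correction term

**Example 5.2.** Let $m=1$ and $\mathfrak g=\mathfrak{gl}_{k+q}$, and let $\mathfrak f=\mathfrak{gl}_k$ be the upper left block, where $k\ge q$. Let $V$ be spanned by the remaining matrix units. Then $D=2kq+q^2$.

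A generic $\eta\in\mathfrak f^\perp$ is a block matrix $\left(\begin{smallmatrix}0&\beta\\ \gamma&\alpha\end{smallmatrix}\right)$ with $\gamma\beta$ invertible. Thus $K^k=\ker\gamma\oplus\operatorname{im}\beta$, and the stabiliser of $\eta$ in $\mathfrak f$ is $\mathfrak{gl}_{k-q}$. Moreover, $\eta$ is the direct sum of a zero matrix of size $k-q$ and an invertible matrix with $2q$ distinct eigenvalues. By (2),
$$
2c=\bigl((k+q)^2-(k-q)^2-2q\bigr)-2\bigl(k^2-(k-q)^2\bigr)=2q(q-1).
$$

Let $F_i$ be the sum of the principal $i\times i$ minors. Each monomial of $F_i$ has at most $2q$ factors from the last $q$ rows and columns. Hence
$$
\sum_i\deg_tF_i\le\sum_{i=1}^{k+q}\min(i,2q)=2kq+q=D-c .
$$
By Theorem A, equality holds and the $F_i^\bullet$ are algebraically independent. For $q\ge2$ the uncorrected inequality $\sum\deg_tF_i\ge D$ is false.

**Example 5.3.** The condition in Theorem A(3) is not automatic. Take $m=1$, $\mathfrak g=\mathfrak{sl}_2$, $\mathfrak f=Ke$ and $V=\langle h,f\rangle$. Then $\tilde{\mathfrak g}$ is the Heisenberg algebra with centre $Kh$. Up to scalars, $p=h$ and $F^\bullet=h^2$. The invariant $1/h$ violates the condition, and indeed $h^2$ does not generate $K[h]$.

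**Example 5.4.** Reductivity is needed in Theorems A and B. Grade the three-dimensional Heisenberg algebra modulo $2$, with two odd generators and even centre. Its periodic contraction is abelian, so the index jumps from $1$ to $3$.

### The index of centralisers

Corollary 2.5 also gives a short uniform proof of Elashvili's conjecture. The statement itself is known. It was proved for classical Lie algebras by Yakimova [Y06] and checked by computer for the exceptional ones by de Graaf [dG]. Charbonnel and Moreau [CM] gave an almost general proof. The argument below needs no case analysis. It uses the generic perturbation $\eta+tx$, as in the Kazhdan–Lusztig map [KL].

**Proposition 5.5.** *If $\mathfrak g$ is reductive of rank $\ell$ and $\eta\in\mathfrak g^*$, then the stabiliser $\mathfrak g_\eta$ has index $\ell$.*

*Proof.* Use the notation of §3.1 and put $\xi=\eta+tx$. The form $Q(y,y')=\xi([y,y'])$ has rank $n-\ell$ over $L$, because the coordinates of $\xi$ are algebraically independent over $K$. Choose a basis $u_j,u_j',s_1,\dots,s_\ell$ of $\mathfrak g\otimes O$ in normal form, with $Q(u_j,u_j')=t^{b_j}$.

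Put $y=t^{1-b_j}u_j$ and $y'=t^{1-b_j}u_j'$. Then $y\cdot\xi=t\mu=\partial_\mu\xi$ for some $\mu\in\mathfrak g^*\otimes O$, and similarly for $y'$. Corollary 2.5 applies with $z_1=z_2=0$. It gives $t^{2-b_j}=Q(y,y')\in\mathfrak m$, so $b_j\le1$.

The radical $\mathfrak g_\eta\otimes E$ of $\bar Q$ therefore has a basis consisting of the $\bar s_k$ and of the $\bar u_j,\bar u_j'$ with $b_j=1$. If $v,v'\in\mathfrak g\otimes O$ reduce into this radical, the coefficient of $t$ in $Q(v,v')$ is $x([\bar v,\bar v'])$. Hence the radical of the form $x([\,\cdot\,,\cdot\,])$ on $\mathfrak g_\eta\otimes E$ is spanned by $\bar s_1,\dots,\bar s_\ell$. Since $x$ restricts to a generic point of $\mathfrak g_\eta^*$, the index of $\mathfrak g_\eta$ is $\ell$. ∎
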